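# A short proof of the expansive factor theorem for visibility manifolds without conjugate points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mamani and Ruggiero proved that the geodesic flow of a closed manifold without conjugate points and with visibility universal cover has a time-preserving factor which is expansive, is topologically mixing and has a local product structure. They deduced that the measure of maximal entropy is unique under an entropy gap. We prove both theorems by writing the factor in Hopf coordinates. The proof of the factor theorem uses only the visibility axiom and textbook facts. It also shows that the factor is always a closed topological manifold.

## 1. Introduction

Let $M$ be a closed connected $C^\infty$ Riemannian manifold of dimension $n\ge2$ without conjugate points. Let $H$ be its universal cover, $\Gamma$ the deck group, and $g_t$ the geodesic flow on the unit tangent bundles $SM$ and $SH$. We assume throughout:

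**Visibility.** For every $p\in H$ and $\varepsilon>0$ there is $R$ such that every geodesic segment at distance more than $R$ from $p$ subtends an angle less than $\varepsilon$ at $p$.

For a flow $\psi_t$ on a metric space $(X,d)$, let $W^{ss}_\varepsilon(x)$ be the set of $x'$ such that $d(\psi_tx,\psi_tx')$ is at most $\varepsilon$ for $t\ge0$ and tends to $0$ as $t\to+\infty$. Define $W^{uu}_\varepsilon(x)$ by reversing time.

**Theorem A.** *There are a closed topological manifold $X$ of dimension $2n-1$ with a metric $d$, a continuous flow $\psi_t$ on $X$, a continuous surjection $\chi:SM\to X$ with $\chi g_t=\psi_t\chi$, and $\varepsilon_0>0$, such that the following hold for $0<\varepsilon\le\varepsilon_0$.*

1. *(Expansivity.) If $\alpha:\mathbb R\to\mathbb R$ is continuous, $\alpha(0)=0$, and $d(\psi_tx,\psi_{\alpha(t)}x')\le\varepsilon$ for all $t$, then $x'=\psi_\tau x$ with $|\tau|\le\varepsilon$.*
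2. *(Local product structure.) There is $\delta>0$ such that, whenever $d(x,x')\le\delta$, exactly one $\tau\in[-\varepsilon,\varepsilon]$ satisfies $W^{ss}_\varepsilon(x)\cap W^{uu}_\varepsilon(\psi_\tau x')\neq\emptyset$. This intersection is a single point.*
3. *(Mixing.) If $U,U'\subset X$ are open and nonempty, then $\psi_tU\cap U'\ne\emptyset$ for all large $t$.*

Existence in (2) passes to all larger $\varepsilon$. Uniqueness requires small $\varepsilon$, as a periodic point $x=x'$ shows.

The *expansive set* is $\mathcal R_0=\{v\in SM:\chi^{-1}(\chi v)=\{v\}\}$, where $\chi$ is the map constructed in §3. It is the same set as in [MR] (see the remark in §3). Below, $\mu$ ranges over flow-invariant Borel probability measures.

**Theorem B.** *If $\sup\{h_\mu(g_1):\mu(\mathcal R_0)=0\}<h_{\rm top}(g_1)$, then the geodesic flow has exactly one measure of maximal entropy.*

### Previous results

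Expansive factors of geodesic flows on surfaces were constructed by Gelfert and Ruggiero [GR1, GR2] and by Mamani [M1]. Theorem A, with $X$ only a compact metric space of dimension at least $n-1$, is the main theorem of Mamani and Ruggiero [MR, Theorem 1.1]. They obtain a manifold under two extra hypotheses: continuous Green bundles and a hyperbolic closed geodesic [MR, Theorem 1.4(1)].

Theirs is the only proof I know, and the later papers [Wu, M2] quote it. It defines $X$ by collapsing strips of bi-asymptotic geodesics and then has to recover the topology of the quotient. It uses quasi-convexity, uniform divergence of rays, the strip theorem of [RR], polar parametrizations of horospheres and a specially built basis of saturated neighbourhoods. It imports the continuity of the horospherical foliations and the mixing of $g_t$ from Eberlein's work, and refers to [M1] for the local product structure.

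Theorem B is [MR, Theorem 1.2], which extends a theorem of Climenhaga, Knieper and War [CKW1]. Knieper [Kn] (for residually finite $\Gamma$) and Mamani [M2] weaken the hypothesis; see the final remark.

### What is new

The contribution is the proof, together with the removal of the extra hypotheses from the manifold statement. We define
$$X=\big(\{\text{ordered pairs of distinct points of the sphere at infinity}\}\times\mathbb R\big)/\Gamma .$$
The topology is then explicit, the local product is an exchange of coordinates, and one contraction lemma drives the dynamics. None of the tools listed above is assumed, and mixing is proved directly.

Besides elementary topology and Riemannian geometry, Theorem A uses three classical facts.

- Each $\exp_p:T_pH\to H$ is a diffeomorphism, so all geodesics of $H$ minimize (Cartan–Hadamard).
- Each $\gamma\in\Gamma\setminus\{1\}$ translates a geodesic of $H$ (Cartan; see [dC, Ch. 12]). Hence $\Gamma$ is torsion-free and $M$ has a closed geodesic.
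- For $\ell>0$, the recurrent points of $g_\ell$ are dense in $SM$ (Poincaré recurrence for Liouville measure).

Theorem B uses in addition standard entropy theory and the Bowen–Franco theorem, as does [MR]. It avoids the periodic-orbit measures, the criterion of [BFSV] and the estimate on the entropy of fibres that are used in [MR, §6]. The other results of [MR] that assume continuous Green bundles (Theorems 1.3 and 1.4(2)) are not treated here.

Several ideas are borrowed. Lemma 1 is known [Eb, CKW1], and we include its proof. Hopf coordinates are classical in negative curvature. They are used for hyperbolic groups in [Gr, Ta] and for manifolds without conjugate points in [CKW2]. The mixing proof adapts Brin's argument that accessibility and recurrence give transitivity [Br], and the familiar roles of periodic strong leaves and of the cross-ratio [Pl, Da]. The gluing in §6 is in the spirit of Bowen [Bo].

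## 2. The sphere at infinity

Write $|pq|$ for distance in $H$, $c_v$ for the geodesic with initial vector $v\in SH$, and $\pi v=c_v(0)$. For $p\ne z$, let $V(p,z)$ be the unit vector at $p$ pointing to $z$.

Fix $o\in H$. Compactify $H$ radially to a closed ball $\bar H=H\cup\partial H$, where $\partial H$ is a copy of the sphere $S_oH$. Thus $z_k\in H$ tends to $\xi\in\partial H$ if and only if $|oz_k|\to\infty$ and $V(o,z_k)\to\xi$.

**Lemma 1.**

(a) *The map $(v,t)\mapsto c_v(t)$ extends continuously to $SH\times[-\infty,\infty]\to\bar H$. We write $v^\pm=c_v(\pm\infty)\in\partial H$. The action of $\Gamma$ extends continuously to $\bar H$.*

(b) *For $p\in H$ and $\xi\in\partial H$, the limit $V(p,\xi)=\lim_{z\to\xi}V(p,z)$ exists. Moreover $v^-\ne v^+$ for every $v$.*

(c) *If the endpoints of geodesic segments, rays or lines $I_k$ converge to two distinct points of $\partial H$, then all the $I_k$ meet one compact subset of $H$. In particular, if $z_k\to\xi\in\partial H$ and $|z_kz_k'|$ is bounded, then $z'_k\to\xi$.*

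(d) *The function $\beta_z(p,q)=|pz|-|qz|$ extends continuously to $(z,p,q)\in\bar H\times H\times H$.*

*Proof.* (a) The ray $c_v[T,\infty)$ has distance at least $T-|o\,\pi v|$ from $o$. By visibility, $V(o,c_v(t))$ is Cauchy as $t\to\infty$, uniformly for $v$ in compact sets. The same holds as $t\to-\infty$. This gives the first extension. The second follows from the formula $\gamma z=c_{\gamma V(o,z)}(|oz|)$.

(b) By the same argument at $p$, the map $(v,t)\mapsto V(p,c_v(t))$ extends continuously to $t=\infty$. Restricting to $v\in S_oH$ gives the limit. Taking $z$ along $c_v$ gives $V(\pi v,v^\pm)=\pm v$, so $v^-\neq v^+$.

(c) Otherwise the distance from $o$ to $I_k$ tends to infinity along a subsequence. By visibility, the angle at $o$ between the endpoints then tends to $0$, a contradiction. For the last statement, note that the segments $[z_k,z_k']$ leave every compact set.

(d) The gradient of $x\mapsto|xz|$ is $-V(x,z)$. So, for $z\notin[p,q]$,
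$$\beta_z(p,q)=\int_{[p,q]}\langle V(x,z),dx\rangle .$$
By (b) and dominated convergence, this has a limit as $z$ tends to any $\xi\in\partial H$. The extension is therefore continuous in $z$. It is $1$-Lipschitz in $p$ and in $q$, hence jointly continuous. ∎

By continuity, $\beta$ is $\Gamma$-invariant and satisfies
$$\beta_\xi(p,q)+\beta_\xi(q,q')=\beta_\xi(p,q'),\qquad \beta_{v^+}(\pi v,c_v(t))=t. \tag{1}$$

## 3. The factor

Consider the $(2n-1)$-manifold
$$Y=\{(a,b,s)\in\partial H\times\partial H\times\mathbb R: a\ne b\},$$
and write its points as $y=(y^-,y^+,s(y))$. It carries the commuting actions
$$\psi_t(a,b,s)=(a,b,s+t),\qquad \gamma(a,b,s)=\big(\gamma a,\gamma b,\,s+\beta_b(\gamma^{-1}o,o)\big).$$
The *Hopf map*
$$\Phi:SH\to Y,\qquad \Phi(v)=\big(v^-,v^+,\beta_{v^+}(o,\pi v)\big)$$
is continuous. By (1), it is $\Gamma$-equivariant and $\Phi g_t=\psi_t\Phi$.

**Lemma 2.** *The map $\Phi$ is surjective and proper.*

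*Proof.* Given $a\ne b$, take segments whose endpoints tend to $a$ and $b$. By Lemma 1(c), suitable unit tangent vectors of these segments subconverge to some $v$. By Lemma 1(a), $(v^-,v^+)=(a,b)$. Flowing $v$ gives every value of $s$.

Suppose that $\Phi(v_k)$ converges. By Lemma 1(c), there are $t_k$ such that the vectors $g_{t_k}v_k$ lie in a compact set. Then $s(\Phi v_k)+t_k$ is bounded, so $t_k$ is bounded. Hence the $v_k$ lie in a compact set. ∎

The action of $\Gamma$ on $SH$ is properly discontinuous and cocompact. By Lemma 2, so is its action on $Y$. The latter is free, because stabilizers are finite and $\Gamma$ is torsion-free. Therefore
$$X=Y/\Gamma$$
is a closed topological $(2n-1)$-manifold. The flow $\psi_t$ descends to $X$, and $\Phi$ descends to a continuous surjection $\chi:SM\to X$ with $\chi g_t=\psi_t\chi$.

### Leaves

For $a\ne b$ put
$$G(a,b)=\sup_{p\in H}\big(\beta_a(o,p)+\beta_b(o,p)\big).$$
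Let $(v^-,v^+)=(a,b)$. The triangle inequality $|p\,c_v(-t)|+|p\,c_v(t)|\ge2t$ gives $\beta_a(p,\pi v)+\beta_b(p,\pi v)\ge0$. So the supremum is attained at $\pi v$, that is,
$$G(v^-,v^+)=s(\Phi(v))+s(\Phi(-v)).$$
By Lemma 2, $G$ is finite and continuous. Also
$$G(a,b)\to+\infty\quad\text{as }a\to b, \tag{2}$$
because the lower limit is at least $2\beta_b(o,p)$ for every $p$.

The involution $\iota(a,b,s)=(b,a,G(a,b)-s)$ satisfies $\iota\Phi(v)=\Phi(-v)$. Hence it commutes with $\Gamma$ and reverses the flow. Put $s^*(y)=s(y)-G(y^-,y^+)$, and define the *stable* and *unstable leaves*
$$L^s(y)=\{z: z^+=y^+,\ s(z)=s(y)\},\qquad L^u(y)=\{z: z^-=y^-,\ s^*(z)=s^*(y)\}.$$
The map $\iota$ exchanges the two families. The group $\Gamma$ and the flow permute the stable leaves, and therefore also the unstable leaves.

If $y^+\neq y'^-$, put
$$[y,y']=(y'^-,y^+,s(y)),\qquad \tau(y,y')=s^*([y,y'])-s^*(y').$$
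These are continuous functions, and the definitions give
$$L^s(y)\cap L^u(\psi_t y')=\begin{cases}\{[y,y']\}&\text{if }t=\tau(y,y'),\\ \emptyset&\text{otherwise.}\end{cases} \tag{3}$$
In particular the bracket is $\Gamma$-equivariant, $\tau$ is $\Gamma$-invariant, $[y,y]=y$ and $\tau(y,y)=0$.

*Remark.* The set $\Phi^{-1}L^s(\Phi v)$ consists of the vectors that point to $v^+$ and are based on the horosphere $\beta_{v^+}(\cdot,\pi v)=0$. This is the stable horospherical leaf $\tilde{\mathcal F}^s(v)$ of [MR], and similarly for $L^u$. By (3), the fibres of $\Phi$ are the sets $\tilde{\mathcal F}^s(v)\cap\tilde{\mathcal F}^u(v)$. They project bijectively to the fibres of $\chi$, since $\Gamma$ acts freely on $Y$. So $X$ and $\mathcal R_0$ are the quotient and the expansive set of [MR].

### The metric

Choose a relatively compact open set $O\subset Y$ with $\Gamma O=Y$. Choose a metric $\rho$ on the one-point compactification of $Y$ such that $\rho(y,y')\ge|s(y)-s(y')|$ on $O$. (Add $|f(y)-f(y')|$ to any compatible metric, where $f$ is continuous, compactly supported and equal to $s$ on $O$.) Put
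$$D(y,y')=\sup_{\gamma\in\Gamma\cup\iota\Gamma}\rho(\gamma y,\gamma y'),\qquad d(\Gamma y,\Gamma y')=\inf_{\gamma\in\Gamma}D(y,\gamma y').$$
For compact $K\subset Y$, the $\rho$-diameter of $\gamma K$ tends to $0$ as $\gamma$ leaves finite sets. So $D$ is continuous, and since $D\ge\rho$ it induces the topology of $Y$. It is invariant under $\Gamma$ and $\iota$. As orbits are closed, $d$ is a metric inducing the topology of $X$.

Cocompactness gives $D(y,\psi_ty)\to0$ uniformly in $y$ as $t\to0$. It also gives:

**(U)** Every $\Gamma$-invariant neighbourhood of the diagonal in $Y\times Y$ contains $\{D\le\delta\}$ for some $\delta>0$.

By (U), we can fix $r>0$ such that $D(y,y')\le4r$ implies:

- (i) some $\gamma\in\Gamma$ maps both $y$ and $y'$ into $O$;
- (ii) $y^+\ne y'^-$;
- (iii) $y'\in\Gamma y$ only if $y'=y$.

By (i) and the choice of $\rho$,
$$D(y,\psi_ty)\ge\min(|t|,4r). \tag{4}$$
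By (iii), whenever $D(y,y')\le2r$ it equals the distance between the projections of $y$ and $y'$. By continuity, two paths in $X$ that stay within $r$ of each other therefore keep the same mutual distance when lifted from initial points within $r$ of each other.

## 4. Expansivity and local product structure

Each statement in the next two lemmas has a mirror image under $\iota$, with unstable leaves and negative times.

**Lemma 3 (contraction).** *Let $K\subset Y$ be compact. Then $D(\psi_ty,\psi_ty')\to0$ as $t\to+\infty$, uniformly over $y,y'\in K$ with $y'\in L^s(y)$.*

*Proof.* Take such pairs $y_k=\Phi(v_k)$, $y_k'=\Phi(w_k)$ and times $t_k\to\infty$. It suffices to show that $D(\psi_{t_k}y_k,\psi_{t_k}y_k')\to0$ along a subsequence.

By Lemma 2, the distances $|\pi v_k\,\pi w_k|$ are bounded. This is our only use of $K$. So we may move each pair by an element of $\Gamma$ and pass to a subsequence to arrange that $g_{t_k}v_k\to v$. Lemma 1(a) gives $\pi v_k\to v^-$, and then Lemma 1(c) gives $\pi w_k\to v^-$. Also $w_k^+=v_k^+\to v^+$.

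Apply Lemma 1(c) to the rays $c_{w_k}[0,\infty)$. Along a subsequence, $g_{t_k'}w_k\to w$ for some $t_k'\ge0$, and $t'_k\to\infty$ because $\pi w_k$ leaves compact sets. By Lemma 1(a), both $\pi w_k$ and $w_k^-$ tend to $w^-$. Hence $w_k^-\to v^-$.

Now $\psi_{t_k}y_k\to\Phi(v)$. The point $\psi_{t_k}y_k'$ differs from $\psi_{t_k}y_k$ only in its first coordinate, which is $w_k^-$. So it also tends to $\Phi(v)$. ∎

By (i), the convergence in Lemma 3 is uniform over all pairs on a common stable leaf with $D(y,y')\le r$.

**Lemma 4.** *Let $y,y'\in Y$ project to $x,x'\in X$.*

(a) *If $D(\psi_ty,\psi_{\alpha(t)}y')\le r$ for all $t\ge0$ and some function $\alpha$, then $y^+=y'^+$.*

(b) *If $x'\in W^{ss}_r(x)$ and $D(y,y')\le r$, then $y'\in L^s(y)$.*

(c) *For each $\varepsilon>0$ there is $\eta>0$, independent of $y$ and $y'$, such that $y'\in L^s(y)$ and $D(y,y')\le\eta$ imply $x'\in W^{ss}_\varepsilon(x)$.*

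*Proof.* (a) Write $y=\Phi(v)$ and $y'=\Phi(w)$. By (i) and Lemma 2, $|c_v(t)\,c_w(\alpha(t))|$ is bounded for $t\ge0$. Thus $c_w(\alpha(t))\to v^+$, so $v^+\in\{w^-,w^+\}$. By (ii), $v^+\ne w^-$.

(b) Lifting the two orbits shows that $D(\psi_ty,\psi_ty')$ is at most $r$ for $t\ge0$ and tends to $0$. By (a), $y'\in L^s(\psi_\sigma y)$ for some $\sigma$. Lemma 3 then gives $D(\psi_ty,\psi_{t+\sigma}y)\to0$, and (4) forces $\sigma=0$.

(c) Lemma 3 gives convergence to $0$, and the bound $\varepsilon$ for $t\ge T$, with one $T$ for all pairs at distance at most $r$. For $0\le t\le T$, use (U). ∎

Fix $\varepsilon_0\in(0,r]$ such that $D(y,\psi_ty)\le r$ for all $y$ and all $|t|\le\varepsilon_0$.

**Proof of Theorem A(1).** Lift the two paths, so that $D(\psi_ty,\psi_{\alpha(t)}y')\le\varepsilon$ for all $t$. Lemma 4(a) and its mirror image give $y^\pm=y'^\pm$. So $y'=\psi_\tau y$ for some $\tau$. Since $D(y,y')\le\varepsilon$, (4) gives $|\tau|\le\varepsilon$. ∎

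**Proof of Theorem A(2).** Let $\eta$ be given by Lemma 4(c). By (ii) and (U), there is $\delta\in(0,r]$ such that $D(y,y')\le\delta$ implies
$$|\tau(y,y')|\le\varepsilon,\qquad D\big([y,y'],y\big)\le\eta,\qquad D\big([y,y'],\psi_{\tau(y,y')}y'\big)\le\eta .$$
If $d(x,x')\le\delta$, choose lifts with $D(y,y')\le\delta$. By (3), Lemma 4(c) and its mirror image, $[y,y']$ projects into $W^{ss}_\varepsilon(x)\cap W^{uu}_\varepsilon(\psi_{\tau(y,y')}x')$.

Conversely, let $|t|\le\varepsilon$ and take a point of $W^{ss}_\varepsilon(x)\cap W^{uu}_\varepsilon(\psi_tx')$. It has a lift $z$ within $\varepsilon$ of $y$ and a lift $z'$ within $\varepsilon$ of $\psi_ty'$. Then $D(z,z')\le2\varepsilon+\delta+r\le4r$, so $z=z'$ by (iii). By Lemma 4(b) and its mirror image, $z\in L^s(y)\cap L^u(\psi_ty')$. By (3), $t=\tau(y,y')$ and $z=[y,y']$. ∎

## 5. Mixing

The continuity of $G$ gives the following property.

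**(C)** If $y_k\to y$ and $z\in L^u(y)$, there are $z_k\in L^u(y_k)$ with $z_k\to z$.

Indeed, for large $k$ take the point of $L^u(y_k)$ with $z_k^+=z^+$.

**Lemma 5.** *A nonempty set $Z\subset Y$ that is a union of stable leaves and also a union of unstable leaves equals $Y$.*

*Proof.* Suppose $Z$ contains the stable leaf $\{(\cdot,b,s)\}$. Let $b'\ne b$ and $s'\in\mathbb R$. The points $(a,b,s)$ and $(a,b',s')$ lie on one unstable leaf exactly when
$$G(a,b)-G(a,b')=s-s'.$$
Let $a$ run along an arc from $b$ to $b'$ in $\partial H\cong S^{n-1}$. By (2), the left side runs from $+\infty$ to $-\infty$, so the equation has a solution. Hence $Z$ contains every stable leaf with endpoint $b'\neq b$. Repeating the argument from one of these gives the remaining leaves. ∎

**Lemma 6.** *If $e\in Y$ projects to a periodic point, then $\Gamma L^u(e)$ and $\Gamma L^s(e)$ are dense in $Y$.*

*Proof.* By symmetry it suffices to treat $L^u$. Let $\ell>0$ be a period, and let $Z$ be the closure of $\Gamma L^u(e)$. It is invariant under $\Gamma$ and $\psi_\ell$, and by (C) it is a union of unstable leaves. By Lemma 5, it remains to show that $y\in Z$ and $z\in L^s(y)$ imply $z\in Z$.

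The recurrent points of $\psi_\ell$ are dense in $X$, since they include the $\chi$-images of those of $g_\ell$. Choose $z_k\to z$ projecting to such points. For large $k$, the number $\tau_k=\tau(z_k,y)$ is defined, and $\tau_k\to\tau(z,y)=0$. By (3),
$$[z_k,y]\in L^s(z_k)\cap\psi_{\tau_k}Z .$$
Fix $k$. Choose integers $m_j\to\infty$ and $\gamma_j\in\Gamma$ with $\gamma_j\psi_{m_j\ell}z_k\to z_k$. By Lemma 3, the points $\gamma_j\psi_{m_j\ell}[z_k,y]$ also tend to $z_k$. They lie in the closed set $\psi_{\tau_k}Z$, so $\psi_{-\tau_k}z_k\in Z$. Letting $k\to\infty$ gives $z\in Z$. ∎

**Proof of Theorem A(3).** Suppose that $U,U'\subset Y$ are nonempty, open and $\Gamma$-invariant, and that $\psi_{t_k}U\cap U'=\emptyset$ for some $t_k\to\infty$.

A closed geodesic gives a point $e\in Y$ with periodic projection. Along a subsequence, $\gamma_k\psi_{t_k}e\to e'$ for suitable $\gamma_k\in\Gamma$, where $e'$ projects to the same periodic orbit. By Lemma 6, choose
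$$y\in U\cap L^s(e),\qquad z\in U'\cap L^u(e').$$
By Lemma 3, $y_k=\gamma_k\psi_{t_k}y$ tends to $e'$. By (C), there are $z_k\in L^u(y_k)$ with $z_k\to z$. The points $y_k,z_k$ lie in a compact set, so the mirror image of Lemma 3 gives
$$D(\gamma_k^{-1}\psi_{-t_k}z_k,\;y)=D(\psi_{-t_k}z_k,\;\psi_{-t_k}y_k)\to0 .$$
Thus $z_k\in\psi_{t_k}U\cap U'$ for large $k$, a contradiction. ∎

This completes the proof of Theorem A.

## 6. The measure of maximal entropy

Say that $x'$ *$\varepsilon$-follows* $x$ on $J\subset\mathbb R$ if $d(\psi_tx,\psi_tx')\le\varepsilon$ for all $t\in J$. A flow has *specification* if for every $\varepsilon>0$ there is $T$ with the following property. Given points $x_1,\dots,x_m$ and intervals $[a_i,b_i]$ with $a_{i+1}\ge b_i+T$, some point $\varepsilon$-follows $x_i$ on $[a_i,b_i]$ for every $i$.

**Bowen–Franco theorem.** *A continuous flow on a compact metric space that is expansive as in Theorem A(1) and has specification has exactly one measure of maximal entropy.*

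This goes back to [Fr]. The form stated here, in which the following orbit need not be periodic, is contained in [CT, Theorem A], with zero potential and the trivial decomposition.

**Lemma 7.** *The flow $\psi_t$ on $X$ has specification.*

*Proof.* Write $W(x,a,\eta)=\psi_{-a}W^{ss}_\eta(\psi_ax)$. Small time shifts move all points uniformly little. So Theorem A(2) gives, for each $\eta>0$, a number $\delta(\eta)\in(0,\eta]$ such that:

**(L)** If $d(\psi_ax,\psi_ax')\le\delta(\eta)$, then some point of $W(x,a,\eta)$ $\eta$-follows $x'$ on $(-\infty,a]$.

Let $0<\varepsilon\le r/2$, $\delta_1=\delta(\varepsilon)$ and $\delta_2=\delta(\delta_1/2)$. By Lemmas 4(b) and 3, every large $T$ satisfies
$$W(x,a,2\varepsilon)\subset W(x,a+T,\varepsilon)\quad\text{for all }x,a. \tag{5}$$
Apply mixing to a finite cover by open balls of radius $\delta_2/2$. This lets us fix such a $T$ with $\psi_TB\cap B'\neq\emptyset$ for all balls $B,B'$ of radius $\delta_2$.

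*Gluing two orbits.* We claim that for all $x,x',a$, some $w\in W(x,a,\varepsilon)$ $2\varepsilon$-follows $x'$ on $(-\infty,a-T]$. Choose $w_1$ whose orbit is $\delta_2$-close to that of $x'$ at time $a-T$, and to that of $x$ at time $a$. By (L), some $w_2$ $(\delta_1/2)$-follows $x'$ up to time $a-T$ and $w_1$ afterwards. At time $a$, the orbits of $w_2$ and $x$ are $\delta_1$-close. A second application of (L) gives $w$.

*Induction.* We show that some $z\in W(x_m,a_m,2\varepsilon)$ $4\varepsilon$-follows each $x_i$ on $[a_i,b_i]$. For $m=1$ take $z=x_1$. For $m>1$, gluing gives $w\in W(x_m,a_m,\varepsilon)$ which $2\varepsilon$-follows $x_{m-1}$ up to time $b_{m-1}$. Apply the induction hypothesis to $x_1,\dots,x_{m-2},w$. The resulting point $z$ lies in $W(w,a_{m-1},2\varepsilon)$, so it $4\varepsilon$-follows $x_{m-1}$ on $[a_{m-1},b_{m-1}]$. By (5), $z\in W(w,a_m,\varepsilon)\subset W(x_m,a_m,2\varepsilon)$. ∎

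**Proof of Theorem B.** By Theorem A(1), Lemma 7 and the Bowen–Franco theorem, $\psi_t$ has a unique measure of maximal entropy $\nu$. Put $h=h_{\rm top}(g_1)$, which is finite because $g_1$ is smooth.

The function $x\mapsto\operatorname{diam}\chi^{-1}(x)$ is upper semicontinuous. So the invariant sets $\chi(\mathcal R_0)$ and $\mathcal R_0$ are Borel, and by compactness of $SM$ the map $\chi$ is a homeomorphism between them. By hypothesis, every ergodic $\mu$ with entropy close enough to $h$ has $\mu(\mathcal R_0)=1$. For such $\mu$, the map $\chi$ is a measurable isomorphism, so
$$h_{\chi_*\mu}(\psi_1)=h_\mu(g_1),\qquad \mu(A)=\chi_*\mu\big(\chi(A\cap\mathcal R_0)\big)\ \text{ for Borel }A. \tag{6}$$
The variational principle now gives $h_{\rm top}(\psi_1)\ge h$. Factors do not increase entropy, so $h_{\rm top}(\psi_1)=h$.

*Existence.* Lift $\nu$ to a probability measure on $SM$, average it over $g_t$ for $0\le t\le T$, and take a weak limit point as $T\to\infty$. The result is invariant and projects to $\nu$. So its entropy is at least $h_\nu(\psi_1)=h$.

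*Uniqueness.* Let $\mu$ be ergodic with entropy $h$. The first identity in (6) gives $\chi_*\mu=\nu$, and the second then determines $\mu$. Almost every ergodic component of a measure of maximal entropy has entropy $h$, so there is only one measure of maximal entropy. ∎

*Remark.* A $C^\infty$ flow on a closed manifold has a measure of maximal entropy [Ne]. Given this, it suffices to assume, as in [Kn, M2], that no such measure has $\mu(\mathcal R_0)=0$. Indeed, (6) then holds for every ergodic measure of entropy $h$, and the proof goes through unchanged.

## References

- [Bo] R. Bowen, *Periodic orbits for hyperbolic flows*, Amer. J. Math. 94 (1972).
- [Br] M. Brin, *Topological transitivity of one class of dynamical systems and flows of frames on manifolds of negative curvature*, Funct. Anal. Appl. 9 (1975).
- [BFSV] J. Buzzi, T. Fisher, M. Sambarino, C. Vásquez, *Maximal entropy measures for certain partially hyperbolic, derived from Anosov systems*, Ergodic Theory Dynam. Systems 32 (2012).
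- [CKW1] V. Climenhaga, G. Knieper, K. War, *Uniqueness of the measure of maximal entropy for geodesic flows on certain manifolds without conjugate points*, Adv. Math. 376 (2021); arXiv:1903.09831.
- [CKW2] V. Climenhaga, G. Knieper, K. War, *Closed geodesics on surfaces without conjugate points*, arXiv:2008.02249.
- [CT] V. Climenhaga, D. J. Thompson, *Unique equilibrium states for flows and homeomorphisms with non-uniform structure*, Adv. Math. 303 (2016); arXiv:1505.03803.
- [Da] F. Dal'Bo, *Topologie du feuilletage fortement stable*, Ann. Inst. Fourier 50 (2000).
- [dC] M. do Carmo, *Riemannian Geometry*, Birkhäuser, 1992.
- [Eb] P. Eberlein, *Geodesic flow in certain manifolds without conjugate points*, Trans. Amer. Math. Soc. 167 (1972), 151–170.
- [Fr] E. Franco, *Flows with unique equilibrium states*, Amer. J. Math. 99 (1977).
- [GR1] K. Gelfert, R. Ruggiero, *Geodesic flows modelled by expansive flows*, Proc. Edinb. Math. Soc. 62 (2019).
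- [GR2] K. Gelfert, R. Ruggiero, *Geodesic flows modeled by expansive flows: compact surfaces without conjugate points and continuous Green bundles*, Ann. Inst. Fourier 73 (2023), 2605–2649.
- [Gr] M. Gromov, *Hyperbolic groups*, in Essays in Group Theory, Springer, 1987.
- [Kn] G. Knieper, *Uniqueness of the measure of maximal entropy for geodesic flows on coarse hyperbolic manifolds without conjugate points*, arXiv:2511.03672.
- [M1] E. F. Mamani, *Geodesic flows of compact higher genus surfaces without conjugate points have expansive factors*, arXiv:2309.08091.
- [M2] E. F. Mamani, *Equilibrium measures of manifolds without conjugate points having visibility covering*, arXiv:2512.01290.
- [MR] E. F. Mamani, R. Ruggiero, *Expansive factors for geodesic flows of compact manifolds without conjugate points and with visibility universal covering*, arXiv:2311.02698.
- [Ne] S. Newhouse, *Continuity properties of entropy*, Ann. of Math. 129 (1989).
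- [Pl] J. Plante, *Anosov flows*, Amer. J. Math. 94 (1972).
- [RR] L. Rifford, R. Ruggiero, *On the stability conjecture for geodesic flows of manifolds without conjugate points*, Ann. H. Lebesgue 4 (2021), 759–784.
- [Ta] R. Tanaka, *Topological flows for hyperbolic groups*, arXiv:1912.03808.
- [Wu] W. Wu, *On ergodic properties of geodesic flows on uniform visibility manifolds without conjugate points*, arXiv:2405.11635.
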